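\documentclass[preprint,aps,amsmath,amssymb,floats,12pt]{revtex4}
\usepackage{amsmath}
\usepackage{bm}
\newcommand{\Tr}{\mathrm{Tr}}
\begin{document}

\title{MAXENT and the Number of Constraints Needed to Fix the Tsallis Parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The MAXENT equations do not supply the Tsallis parameter, $q$, and it has been proposed that it be obtained from an additional equation of constraint. We find exactly how many additional expectation values are needed if the same observables are to serve for every density of states. In the first case the entropy is maximized under one constraint. One additional observable is then enough, and for linear or escort averages the continuous observables which work are precisely the strictly convex and the strictly concave ones. As an illustration, two moments of the potential fix all of the parameters of a static Tsallis solution of the Generalized Fokker-Planck equation. In the second case there are $k\geq2$ linear or escort constraints, and the answer is arithmetic. If the exponents belonging to two values of $q$ are in the ratio of coprime nonzero integers $a$ and $b$, the least number of smooth observables which tell them apart, in the absence of a cutoff, is $\binom{d+k}{k}-k-1$ with $d=\max(|a|,|b|,|a-b|)$. Otherwise no finite number suffices. In particular, no fixed finite list distinguishes Boltzmann-Gibbs from Tsallis statistics in all systems. The effect of the cutoff is also determined. For unnormalized averages over discrete states, by contrast, $\Tr[F^q]$ alone fixes $q$ for any $k$.
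\end{abstract}
\maketitle

A Maximum Entropy (MAXENT) calculation\cite{J57} with the Tsallis entropy\cite{T88} can only begin once the parameter $q$ has been chosen. For a given $q$ the existence and uniqueness of the maximum have been studied in detail\cite{DT26,CCGR26}. Less is known about the choice itself. One suggestion is to optimize the entropy over $q$ as well\cite{PMP04,B04}. Conroy and Miller\cite{CM14} argued that this selects nothing, and that $q$ must come either from data or from an additional equation of constraint, such as the vanishing of the BCS gap. They did not give conditions under which the value so obtained is unique. More recently $q$ has been inferred by maximum likelihood\cite{SG23,CCGR26}, which requires the individual observations and not only a few averages. For particular densities of states it can also be read off from explicit formulas for the moments, as with the generalized Pareto distribution\cite{HW87}. Here we ask which additional averages, and how many, determine $q$ when the density of states is arbitrary.

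Let $O_1,\dots,O_k\geq0$ be classical or commuting observables. We write $\Tr[f(O)]=\int f(x)\,d\omega(x)$, where $x=(x_1,\dots,x_k)$ and the positive measure $\omega$ is the density of states. Its support is the spectrum, whose points we call levels. The entropy
\begin{equation}
S_q=\frac{1}{q-1}\Tr[F-F^q]
\end{equation}
is extremized subject to $\Tr[F]=1$ and $\langle O_i\rangle=C_i$. Three averages are in use\cite{T88,TMP98,CT91},
\begin{equation}
\langle G\rangle=\Tr[FG],\qquad
\langle G\rangle=\frac{\Tr[F^qG]}{\Tr[F^q]},\qquad
\langle G\rangle=\Tr[F^qG].
\end{equation}
They are called linear, escort and unnormalized, and we refer to the first two together as normalized. For the last two $q>0$. The traces in every equation of constraint, and $\Tr[F^q]$ where it is used, are assumed to converge absolutely. The MAXENT equations yield
\begin{equation}
F(x)=D\,[1-(1-q)\beta\cdot x]_+^{\frac{1}{1-q}},
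\label{F}
\end{equation}
where $[u]_+=\max(u,0)$. As usual, for linear averages the entropy which leads to Eq.~(\ref{F}) is $S_{2-q}$.

For all three averages $\langle G\rangle=\Tr[PG]$, with a weight
\begin{equation}
P(x)=[L(x)]_+^{1/\kappa},\qquad
\kappa=\begin{cases}1-q&\text{(linear)},\\ (1-q)/q&\text{(escort, unnormalized)},\end{cases}
\label{P}
\end{equation}
where $L$ is an affine function. For $\kappa=0$ this means the Boltzmann-Gibbs (BG) weight $P=e^{L}$. For $\kappa<0$ the function $L$ must be positive on the spectrum. For $\kappa>0$ it need not be, and if it is not we say that $P$ has a cutoff.

Throughout we compare two values $q<q'$, so that $\kappa>\kappa'$. The weights $P$ and $P'$ belong to the same system and to the same $C_i$. Their difference $\Delta=P'-P$ therefore satisfies
\begin{equation}
\Tr[\Delta\, O_i]=0,\qquad i=1,\dots,k,
\label{orth}
\end{equation}
and for normalized averages also $\Tr[\Delta]=0$.

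For unnormalized averages we suppose that the trace is a sum over discrete states, so that $F,F'\leq1$. We also suppose that both distributions have the form (\ref{F}) with $D>0$, and that neither is concentrated on a single state. {\it Then, for any number of constraints,}
\begin{equation}
\Tr[\Delta]=\Tr[F'^{\,q'}]-\Tr[F^q]<0 .
\label{neg}
\end{equation}
This follows from the tangent inequality, which is commonly used at fixed $q$ to prove maximality (see e.g. Ref.~\cite{CCGR26}). If $q<1$, the function $t^{1/q}$ is convex and its slope at $t=P$ is $L_+/q$. Moreover $L_+\Delta\geq L\Delta$, since $P=0$ wherever $L<0$. With Eq.~(\ref{orth}) this gives
\begin{equation}
1>\Tr[F'^{\,q'/q}]=\Tr[P'^{\,1/q}]\geq\Tr[P^{1/q}]+\frac1q\Tr[L\Delta]
=1+\frac{L(0)}{q}\Tr[\Delta].
\end{equation}
If $q\geq1$, then $q'>1$, the function $t^{1/q'}$ is concave, and
\begin{equation}
1<\Tr[F^{q/q'}]=\Tr[P^{1/q'}]\leq\Tr[P'^{\,1/q'}]-\frac1{q'}\Tr[L'\Delta]
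=1-\frac{L'(0)}{q'}\Tr[\Delta].
\end{equation}
Since $L(0)=D^{1-q}>0$ in the first line and $L'(0)=D'^{\,1-q'}>0$ in the second, Eq.~(\ref{neg}) follows. The single additional constraint $\Tr[F^q]=C_0$ is thus satisfied by at most one $q$. Unlike the additional constraint of Ref.~\cite{CM14}, it has the same form as the others, with the identity as its observable.

The rest of the discussion divides into two cases, according to the number of constraints.

In the first case $k=1$. Let $g$ be continuous and strictly convex on $[0,\infty)$ with $g(0)=0$. The last condition is no restriction for normalized averages. {\it For any density of states and any of the three averages, if $P$ is not constant and is positive on at least three levels, then}
\begin{equation}
\langle g(O)\rangle'>\langle g(O)\rangle .
\label{mono}
\end{equation}
{\it For normalized averages this holds whenever $P$ and $P'$ differ on the spectrum.} In particular the fluctuations of $O$ at fixed mean increase strictly with $q$, and they determine it.

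The proof is an application of the cut criterion of Karlin and Novikoff\cite{KN63}, which we write out in the form needed. Let $J$ be the smallest interval containing the spectrum. Take $x_1<x_2<x_3$ in $J$, with $x_2=\theta x_1+(1-\theta)x_3$, and write $P_j=P(x_j)$. The power mean
\[
\mathcal M_\kappa(s,t)=[\theta s^\kappa+(1-\theta)t^\kappa]^{1/\kappa},
\qquad \mathcal M_0(s,t)=s^\theta t^{1-\theta},
\]
increases with $s$ and $t$. It also increases with $\kappa$, strictly for unequal positive arguments\cite{HLP}. If $P_1,P_3>0$ and $\Delta\leq0$ at $x_1$ and $x_3$, then
\begin{equation}
P'_2\leq\mathcal M_{\kappa'}(P'_1,P'_3)\leq\mathcal M_{\kappa'}(P_1,P_3)
\leq\mathcal M_{\kappa}(P_1,P_3)=P_2 .
\label{chain}
\end{equation}
The first step is an equality when there is no cutoff, and otherwise follows from the convexity of $L'_+$. The second is strict if $\Delta<0$ at $x_1$ and $x_3$. Hence the set $I=\{x\in J:\Delta(x)<0\}$ is an interval.

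Suppose that $\Delta>0$ at some level. Since $\Tr[\Delta]\leq0$, the interval $I$ is not empty, and it has end points $0\leq x_-<x_+$. If $x_+$ were infinite there would be levels above $x_-$, and $(x-x_-)\Delta$ would be negative at these and nowhere positive. This is impossible, because its trace is $-x_-\Tr[\Delta]\geq0$. So $x_+$ is finite. Let $\ell$ be the affine function which equals $g$ at $x_\pm$. Then $g-\ell$ is negative between these points and positive outside them. It follows that $(g-\ell)\Delta\geq0$, with strict inequality wherever $\Delta>0$, and that $\ell(0)\leq g(0)=0$. By Eq.~(\ref{orth}),
\begin{equation}
\Tr[\Delta\,g]=\Tr[\Delta\,(g-\ell)]+\ell(0)\Tr[\Delta]>0,
\end{equation}
which is Eq.~(\ref{mono}).

The only other possibility is that $\Delta\leq0$ on the whole spectrum. For normalized averages this forces $\Delta=0$ there. For any average it is excluded when $P$ is not constant and is positive on three levels. Indeed the third step in Eq.~(\ref{chain}) is then strict, so that $\Delta(x_2)<0$ and $\Tr[\Delta\,O]<0$, contrary to Eq.~(\ref{orth}). This completes the proof.

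For normalized averages there is a converse. {\it A continuous observable $g(O)$ determines $q$ for every density of states only if $g$ is strictly convex or strictly concave.} If it is neither, its second divided difference, which is continuous on the connected set $x_1<x_2<x_3$, vanishes somewhere. On a system with these three levels $g$ is affine, so $\langle g\rangle$ is fixed by $\langle O\rangle$. For any $q$, the mean $\langle O\rangle$ moves continuously below its value for the uniform distribution as $\beta$ grows from zero. Any two values $q,q'$ therefore have nonconstant positive weights with a common mean. These give the same $\langle g\rangle$, although by Eq.~(\ref{mono}) they give different values of $\langle O^2\rangle$.

As an illustration take the Generalized Fokker-Planck equation\cite{PP95}
\begin{equation}
\frac{\partial F}{\partial t}=\frac{\partial}{\partial y}\Big(\frac{dV}{dy}F\Big)
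+\frac Q2\frac{\partial^2F^{2-q}}{\partial y^2}
\end{equation}
with an arbitrary confining potential $V(y)\geq0$. It has static solutions of the form (\ref{F}), with $x=V(y)$ and
\begin{equation}
(2-q)\,Q\,\beta=2D^{q-1}.
\label{beta}
\end{equation}
In Ref.~\cite{CM14} this relation is used with $D=1$ to connect $q$ with $\beta$. For a normalized solution neither $D$ nor $Q$ need be known. Such a solution takes a continuum of positive values, so by Eq.~(\ref{mono}) the moments $\int FV\,dy$ and $\int FV^2dy$, when finite, fix $q$. They also fix $F$. For two weights with the same $\kappa$ and the same mean, the product $(L'-L)\Delta$ has zero trace and is positive wherever $\Delta\neq0$, so that $\Delta=0$. Hence $D$ and $\beta$ are determined, and Eq.~(\ref{beta}) gives $Q$.

In the second case $k\geq2$, as for a system whose energy and volume both fluctuate, and the averages are normalized. We say that a list of observables $G_1(O),\dots,G_m(O)$ {\it separates} $q$ and $q'$ if, for every density of states, two weights with these parameters which agree on all the $\langle O_i\rangle$ and $\langle G_j\rangle$ coincide on the spectrum. The list may depend on $q$ and $q'$. We require only that the $G_j$ be infinitely differentiable on some common open set, which admits moments, logarithms, exponentials and histogram bins. For $k=1$ we have just seen that the shortest such list has one member.

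If $\kappa$ and $\kappa'$ are nonzero and have a rational ratio, write
\begin{equation}
\kappa=a\tau,\qquad\kappa'=b\tau,\qquad d=\max(|a|,|b|,|a-b|),
\end{equation}
where $\tau>0$ and $a>b$ are coprime integers. Our main result is the following. {\it For $k\geq2$ and weights without a cutoff, the shortest list which separates $q$ and $q'$ has}
\begin{equation}
m=\binom{d+k}{k}-k-1
\label{main}
\end{equation}
{\it members. If $\kappa/\kappa'$ is irrational, or if $q$ or $q'$ equals $1$, no finite list separates them. When cutoffs are admitted the answer is the same, except that no finite list exists if one of $a,b$ is even and the other is positive.}

For example, with two linear constraints it takes $3$ additional observables to separate $q=1.1$ from $1.2$, and $75$ to separate it from $1.11$. No finite number separates it from $1$. That one variable behaves differently from several is to be expected from Mairhuber's theorem on the absence of multivariate Chebyshev systems\cite{M56}. To our knowledge neither the count (\ref{main}) nor the arithmetic condition has been given before.

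We begin with weights which have no cutoff, and show that the number (\ref{main}) is sufficient. Define
\begin{equation}
\Pi(u,v)=\begin{cases}u^{|b|}-v^{|a|}&\text{if } ab>0,\\
u^{|b|}v^{|a|}-1&\text{if } ab<0,\end{cases}
\label{Pi}
\end{equation}
which has degree $d$. Raise $P=L^{1/\kappa}$ and $P'=L'^{\,1/\kappa'}$ to the power $|ab|\tau$ and compare them. One finds that $\Pi(L,L')$ has the sign of $\Delta$ if $a$ and $b$ are both negative, and the sign of $-\Delta$ otherwise. Now take for the $G_j$ the monomials in $O_1,\dots,O_k$ of degrees $2$ to $d$, whose number is given by Eq.~(\ref{main}). If their averages agree, then $\Tr[\Pi(L,L')\Delta]=0$. The integrand has one sign and vanishes only where $\Delta$ does, so $\Delta=0$ on the spectrum.

To show that no shorter list will do, suppose that $G_1,\dots,G_m$ separate $q$ and $q'$. Let
\[
H=(1,x_1,\dots,x_k,G_1,\dots,G_m),
\]
let $\mathcal H$ be the linear span of its components, and let $U$ be an open set on which they are smooth. We shall show that $\mathcal H$ contains functions which change sign on the surfaces $P=P'$, and that under magnification these functions become polynomials. Two preparations are needed.

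The first applies when $\kappa/\kappa'$ is rational and $m$ is smaller than (\ref{main}). The $\binom{d+k}{k}$ vectors $\partial^\alpha H(x)$ with $|\alpha|\leq d$ then outnumber the components of $H$. Near a point where their rank is largest, one of them is a combination of the others, with coefficients which are smooth by Cramer's rule. After $U$ is shrunk we therefore have
\begin{equation}
\sum_{|\alpha|\leq r}c_\alpha(x)\,\partial^\alpha h(x)=0
\qquad\text{for all } h\in\mathcal H,\ x\in U,
\label{pde}
\end{equation}
where $r\leq d$ and some $c_\alpha$ with $|\alpha|=r$ vanishes nowhere in $U$.

The second applies to any finite list. Choose $p\in U$ at which the span of the derivatives of $H$ of all orders has the largest dimension. Choose a basis $\partial^{\alpha_i}H(p)$ of this span and put $M=\max_i|\alpha_i|$. By maximality the $\partial^{\alpha_i}H(x)$ are a basis of the corresponding span for all $x$ in a closed ball $U_0\subset U$ about $p$. On $U_0$, therefore, $H$ and all of its derivatives are smooth combinations of them. For $h\in\mathcal H$ the functions $\partial^{\alpha_i}h$ then obey a homogeneous linear system of ordinary differential equations along each ray from $p$. If they vanish at $p$ they vanish on $U_0$, and so does $h$. Consequently, for each $\epsilon>0$,
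\begin{equation}
\|h\|_\epsilon=\max_{|\alpha|\leq M}\epsilon^{|\alpha|}\,|\partial^\alpha h(p)|
\label{norm}
\end{equation}
is a norm on the restrictions of $\mathcal H$ to $U_0$. When Eq.~(\ref{pde}) holds we denote its principal symbol at $p$ by $\sigma(\lambda)=\sum_{|\alpha|=r}c_\alpha(p)\lambda^\alpha$. It is a nonzero homogeneous polynomial.

We now construct the competing weights. Let $\lambda$ and $\lambda'$ be linearly independent vectors, which exist because $k\geq2$. For $z\in\mathbb R^k$ put
\begin{equation}
u=1+\lambda\cdot z,\qquad v=1+\lambda'\cdot z,\qquad
\delta(z)=v^{1/\kappa'}-u^{1/\kappa},
\label{uv}
\end{equation}
where $u^{1/\kappa}$ is to be read as $e^{u-1}$ if $\kappa=0$, and likewise for $v$. Complete $u,v$ to affine coordinates $(u,v,w)$, with $w\in\mathbb R^{k-2}$ vanishing at $z=0$. Let $B$ be a compact convex neighborhood of $z=0$ on which $u,v>0$. For small $\epsilon$ the set $B_\epsilon=p+\epsilon B$ lies in $U_0$. With $x=p+\epsilon z$, the functions $P=u^{1/\kappa}$ and $P'=v^{1/\kappa'}$ have the form (\ref{P}) on $B_\epsilon$, and $\Delta(x)=\delta(z)$. We take $\lambda\cdot p<0$ and $\lambda'\cdot p<0$, so that $L(0),L'(0)>0$ and the distributions can also be written as in Eq.~(\ref{F}).

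We claim that some $h_\epsilon\in\mathcal H$, not identically zero on $B_\epsilon$, satisfies
\begin{equation}
h_\epsilon\,\Delta\geq0\qquad\text{on } B_\epsilon .
\label{alt}
\end{equation}
This is a version of Stiemke's theorem of the alternative\cite{S15}. If the claim is false then, applying it to $-h$, every $h\in\mathcal H$ which is nonzero on $B_\epsilon$ has $h\Delta>0$ on a set of positive volume. The convex function
\[
Z(h)=\int_{B_\epsilon}e^{h\Delta}\,dx
\]
then tends to infinity along every ray in the finite-dimensional space of restrictions of $\mathcal H$ to $B_\epsilon$. It therefore has a minimum, at $h_*$ say. Take as the density of states
\begin{equation}
d\omega=A\,e^{h_*\Delta}\,dx\qquad\text{on } B_\epsilon .
\label{dos}
\end{equation}
The stationarity of $Z$ at $h_*$ says that $\Tr[h\Delta]=0$ for all $h\in\mathcal H$. In particular $\Tr[P]=\Tr[P']$, and the constant $A$ can be chosen to make both equal to one. The distribution functions are $F=P$ for linear averages and $F=P^{1/q}/\Tr[P^{1/q}]$ for escort averages, and similarly for $F'$. We have obtained two different weights which agree on every $\langle O_i\rangle$ and $\langle G_j\rangle$. This contradicts separation and proves Eq.~(\ref{alt}).

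Next let $\epsilon\to0$. The passage from a space of smooth functions to a space of polynomials by rescaling is due to de Boor and Ron\cite{BR90}, and its behavior at a generic point was studied by Izumi\cite{I11}. Put
\[
f_\epsilon(z)=\frac{h_\epsilon(p+\epsilon z)}{\|h_\epsilon\|_\epsilon}.
\]
Among the derivatives of $f_\epsilon$ at $z=0$ of order at most $M$, the largest has modulus one. For $\epsilon\leq1$ we have $\|h\|_\epsilon\geq\epsilon^M\|h\|_1$. Since the space is finite-dimensional, each derivative of $h$ is bounded on $U_0$ by a constant times $\|h\|_1$. The derivatives of $f_\epsilon$ of order $j>M$ are thus $O(\epsilon^{j-M})$, uniformly on bounded sets. By Taylor's theorem a subsequence of the $f_\epsilon$ converges, together with all derivatives, to a polynomial $R$ with
\begin{equation}
R\neq0,\qquad\deg R\leq M,\qquad R\,\delta\geq0\ \text{ on } B.
\label{R}
\end{equation}
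When Eq.~(\ref{pde}) holds it reads $\sum_\alpha c_\alpha(p+\epsilon z)\,\epsilon^{r-|\alpha|}\partial^\alpha f_\epsilon=0$, and in the limit
\begin{equation}
\sigma(\partial)R=0 .
\label{sigma}
\end{equation}

The function $\delta$ changes sign across the surface $u=s^\kappa$, $v=s^{\kappa'}$, where $s$ is the common value of the two weights. By Eq.~(\ref{R}), $R$ vanishes on this surface. Writing $R=\sum R_{ij}(w)u^iv^j$, we have
\begin{equation}
\sum_{i,j}R_{ij}(w)\,s^{\,i\kappa+j\kappa'}=0
\label{surf}
\end{equation}
for $s$ near $1$ and $w$ near $0$. If $\kappa/\kappa'$ is irrational the exponents are distinct. Every $R_{ij}$ then vanishes, contrary to $R\neq0$. If $\kappa=0$ the surface is $u=1+\ln s$, $v=s^{\kappa'}$. The functions $(1+\ln s)^is^{j\kappa'}$ are also linearly independent, and the same contradiction results, as it does for $\kappa'=0$. In these cases no finite list separates $q$ and $q'$.

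In the rational case the surface is $(u,v)=(t^a,t^b)$ with $t=s^\tau$. Eq.~(\ref{surf}) says that the $R_{ij}$ with a given value of $ia+jb$ sum to zero. Two pairs $(i,j)$ with the same value differ by an integer multiple of $(b,-a)$, and the difference of the corresponding monomials is divisible by $\Pi$. Hence
\begin{equation}
\Pi(u,v)\ \text{ divides }\ R .
\label{div}
\end{equation}
The same reasoning applies to any polynomial which vanishes on an open piece of this surface, whether $t>0$ or $t<0$.

Suppose now that $m$ is smaller than (\ref{main}), so that Eq.~(\ref{sigma}) holds. Since $\sigma$ is homogeneous, $\sigma(\partial)$ also annihilates the part of $R$ of highest degree in $z$. By Eqs.~(\ref{Pi}) and (\ref{div}) this part is
\[
(\lambda\cdot z)^i\,(\lambda'\cdot z)^{d-i}\,T(z),
\]
where $i$ depends only on $a$ and $b$, and $T\neq0$ has degree at most $M$. Recall that $p$, $M$ and $\sigma$ were chosen before $\lambda$ and $\lambda'$. We may therefore fix $\lambda$ with $\lambda\cdot p<0$ and $\sigma(\lambda)\neq0$, and let $\lambda'\to\lambda$ through vectors independent of $\lambda$. Scale each $T$ so that its largest coefficient has modulus one, and pass to a convergent subsequence. The limit is a polynomial $T\neq0$ with
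\begin{equation}
\sigma(\partial)\big[(\lambda\cdot z)^d\,T(z)\big]=0 .
\label{last}
\end{equation}
Choose linear coordinates $y_1,\dots,y_k$ with $y_1=\lambda\cdot z$. The polynomial in brackets is $y_1^nT_0(y_2,\dots,y_k)$ plus higher powers of $y_1$, where $T_0\neq0$ and $n\geq d\geq r$. The operator is $\sigma(\lambda)\,\partial^r/\partial y_1^r$ plus terms with fewer derivatives in $y_1$. The coefficient of $y_1^{n-r}$ on the left of Eq.~(\ref{last}) is thus
\[
\sigma(\lambda)\,\frac{n!}{(n-r)!}\,T_0\neq0 .
\]
This contradiction establishes Eq.~(\ref{main}).

It remains to admit cutoffs. The lower bounds continue to hold, since there are now more weights to be separated. If $a$ and $b$ are both negative no cutoff can occur. If both are positive and odd, or if $a>0>b$ with $b$ odd, then in $\Pi(L,L')$ each function which may become negative is raised to an odd power. Hence $\Pi(L,L')$ still has the sign of $-\Delta$ wherever $\Delta\neq0$, and the monomials still suffice.

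In the remaining cases one of $a,b$ is even and the other is odd and positive. Let $b$ be the even one, the other possibility being obtained by exchanging the roles of $u$ and $v$. Replace $u^{1/\kappa}$ by $u_+^{1/\kappa}$ in Eq.~(\ref{uv}), and take for $B$ the set $|u|\leq2$, $\frac12\leq v\leq2$, $|w|\leq1$. Any finite separating list again yields a polynomial satisfying Eq.~(\ref{R}). Write $R=\Pi^nR_1$ with $R_1$ not divisible by $\Pi$. By the remark after Eq.~(\ref{div}), $R_1$ does not vanish on any open piece of the surface $(u,v)=(t^a,t^b)$. The polynomial $\Pi$ changes sign across this surface both near $t=1$ and near $t=-1$. Near $t=1$ the function $\delta$ changes sign as well, so $n$ is odd. Then $R$ must also change sign near $t=-1$, that is, near $(u,v)=(-1,1)$. But there $P=0$ and $\delta>0$, which contradicts Eq.~(\ref{R}). This completes the proof of the main result.

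The counterexamples do not depend on the spectrum being continuous. By the theorem of Seymour and Zaslavsky\cite{SZ84}, the means of finitely many continuous integrable functions on a path-connected space, with respect to a finite positive measure of full support, equal their arithmetic means over some finite set of points. Apply this to the measure (\ref{dos}), to the components of $H\Delta$ and to $\Delta^2$. One obtains a system with finitely many states on which $\Tr[H\Delta]=0$ and $\Delta\not\equiv0$, and a common factor normalizes $P$ and $P'$.

Thus an additional equation of constraint determines $q$ in every system, apart from the degenerate distributions noted above, when there is one MAXENT constraint and the added observable is strictly convex. With two or more normalized constraints no fixed finite list of smooth observables can do so, even if $q$ is known to lie in an arbitrarily short interval, since every interval contains pairs with $\kappa/\kappa'$ irrational. This conclusion concerns observables chosen without reference to the density of states. For a particular system a shorter list may suffice, but the uniqueness of $q$ must then be established for that system.

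\end{document}
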